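\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Oq}{\mathcal{O}}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Wick's theorem for the $q$-deformed\\[0.2em] Gaussian unitary ensemble}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{abstract}
The $q$-deformed Gaussian unitary ensemble is defined by a distribution of eigenvalues on a $q$-lattice, with no underlying matrix and no Wick theorem. It is shown that both are supplied by a Hermitian matrix whose entries satisfy the reflection equation. Its moments are given by Wick's sum over pairings, each pairing being read as a standard basis element of the Hecke algebra. We prove that this functional is positive and that the entries become bounded operators. In the roots of the quantum characteristic polynomial it reduces to a Jackson integral and reproduces the ensemble exactly, for every matrix size and every $0<q<1$. All multi-trace correlators are thereby expressed as sums of HOMFLY polynomials indexed by ribbon graphs. The resulting genus expansion terminates and has integer coefficients.
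\end{abstract}

\section{Introduction}

\subsection{The Gaussian matrix model and its $q$-deformation}

The Gaussian unitary ensemble has two descriptions. It is a random Hermitian $N\times N$ matrix $X$ whose entries obey Wick's theorem,
\begin{equation}
\label{eq:ClassicalWick}
  \E[X^{\otimes n}] = \sum_{\pi} \pi \,,
\end{equation}
where $\pi$ runs over the pairings of $n$ points, that is, the involutions without fixed points, acting on $(\mathbb{C}^N)^{\otimes n}$. It is also a gas of $N$ eigenvalues with a Gaussian weight and a squared Vandermonde interaction. The first description gives ribbon graphs and the genus expansion \cite{BIPZ}, and the second gives exact formulas. Comparing the two is what makes the model a tool for enumeration \cite{HZ}.

The eigenvalue description has a well-studied $q$-deformation. Let $Q=q^2$ and $b<0<a$. The eigenvalues are placed on the lattice $\Lambda=\{aQ^k,\,bQ^k \mid k\geq 0\}$ with probability proportional to
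\begin{equation}
\label{eq:Ensemble}
  \prod_{i<j}(x_i-x_j)^2 \prod_{i=1}^N |x_i|\, w(x_i)\,,\qquad
  w(x) = (Qx/a;Q)_\infty\,(Qx/b;Q)_\infty \,.
\end{equation}
This is the Al-Salam--Carlitz ensemble \cite{BF,BJO}. For $a=-b$ it is called the $q$-deformed Gaussian unitary ensemble, or the $q$-deformed Hermitian Gaussian matrix model. Averages of Schur polynomials are known in product form \cite{BF,MPS18,ByF}. Formulas of Harer--Zagier type were found in \cite{MPS20} and developed in \cite{FLSY}. Byun, Forrester and Oh \cite{BFO} obtained a positive sum formula for the single-trace moments and the first two terms of their $1/N^2$ expansion. Most recently, Mishnyakov and Zabzine \cite{MZ} found geometric structures in the model like those which knot theory explains for the Chern--Simons matrix model.

In all of this work the model is given by its eigenvalues alone. Morozov, Popolitov and Shakirov \cite{MPS20} pointed out that Wick's theorem and the sum over ribbon graphs appear to be lost for $q\neq 1$, and raised the problem of finding their $q$-deformations. To our knowledge this problem has remained open. The purpose of this paper is to solve it.

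\subsection{Matrices with noncommuting entries}

One could always rotate the eigenvalues~\eqref{eq:Ensemble} by a Haar unitary matrix, but the entries of the result are bounded and so cannot satisfy Eq.~\eqref{eq:ClassicalWick}. We will instead let the entries generate the algebra of quantum Hermitian matrices, also known as the reflection equation algebra. Its generating matrix $Z$ satisfies a Cayley--Hamilton identity with central coefficients \cite{GPS97}, so it has commuting eigenvalues $\xi_1,\ldots,\xi_N$. For $a=-b=1$ our Wick theorem reads
\begin{equation}
\label{eq:IntroWick}
  \E[Z^{(n)}] = (q^{-1}-q)^{n/2}\sum_{\pi} T_\pi \,.
\end{equation}
Here $Z^{(n)}$ is the braided tensor power of $Z$, the sum runs over pairings, and $T_\pi$ is the standard basis element of the Hecke algebra.

Several earlier results are close to this. Kempf and Majid \cite{KM} defined Gaussian integrals on braided spaces by partial integration, and Oeckl \cite{Oeckl} derived a braided Wick theorem for them. These are algebraic constructions, which do not identify an eigenvalue distribution. De Commer and Moore \cite{DCM} showed that in a factor representation the nonzero $\xi_i$ lie on two geometric progressions of opposite sign. Noumi, Dijkhuizen and Sugitani \cite{NDS} and Dijkhuizen and Stokman \cite{DS} obtained multivariable $q$-orthogonal polynomials from the Haar state on quantum Grassmannians. Hecke algebras also organize the large $N$ expansion of $q$-deformed Yang--Mills theory \cite{HRT}. What has to be shown here is that Eq.~\eqref{eq:IntroWick} is consistent with the commutation relations, that it defines a positive functional, and that the $\xi_i$ then have the distribution~\eqref{eq:Ensemble}.

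\subsection{Outline, main results, notation}

In Sec.~\ref{sec:Algebra} we fix conventions and state the known results on Hecke algebras, quantum eigenvalues and the quantum unitary group which will be used.

Sec.~\ref{sec:Gauss} contains the main results. We obtain the Wick functional as a limit of states, by taking a fixed corner of a large randomly rotated matrix with two eigenvalues. This proves existence and positivity, Proposition~\ref{th:Wick}. We then pass to the eigenvalues and show in Proposition~\ref{th:Law} that they are distributed by~\eqref{eq:Ensemble}, and that no other invariant functional has this property. The rectangular model is treated in Proposition~\ref{th:Rect}.

In Sec.~\ref{sec:Corr} we apply the Wick theorem to the commutative ensemble. Proposition~\ref{th:Links} expresses every multi-trace correlator as a sum over ribbon graphs, weighted by HOMFLY polynomials. Proposition~\ref{th:Genus} gives the genus expansion of all connected correlators to all orders. Sec.~\ref{sec:Conclusion} says what remains open, and the Appendix verifies one solution of the reflection equation.

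Notation: We fix $0<q<1$ and write
\begin{equation}
  Q=q^2\,,\quad z=q-q^{-1}\,,\quad [k]=\frac{q^k-q^{-k}}{z}\,,\quad
  (x;Q)_n=\prod_{k=0}^{n-1}(1-xQ^k)\,.
\end{equation}
Averages in the ensemble~\eqref{eq:Ensemble} are denoted by $\langle\,\cdot\,\rangle$. For Schur functions $s_\lambda$ we follow \cite{Mac}. A state on a unital $*$-algebra is a linear functional with $\E[1]=1$ and $\E[f^*f]\geq 0$.

\section{Quantum Hermitian matrices}
\label{sec:Algebra}

\subsection{Hecke algebra}

The Hecke algebra $\Hk_n$ is generated by $T_1,\ldots,T_{n-1}$ with the braid relations and $T_i^2=zT_i+1$. The following facts can be found in \cite{GP,Ram}. There is a basis $T_w$, $w\in S_n$, where $T_w$ is the positive braid with permutation $w$ in which any two strands cross at most once. The coefficient of the identity is a trace $\tau$ with
\begin{equation}
\label{eq:Tau}
  \tau(T_vT_w)=\delta_{vw,1}\,.
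\end{equation}
The algebra is semisimple, with irreducible characters $\chi_\lambda$ and primitive idempotents $\varepsilon_\lambda$ labelled by the partitions of $n$. Put
\begin{equation}
  C_k^{\pm}:=T_{k-1}^{\pm1}\cdots T_1^{\pm1}\in\Hk_k\,,\qquad
  C_\nu:=C^+_{\nu_1}\otimes C^+_{\nu_2}\otimes\cdots\in\Hk_n\,,
\end{equation}
where $\nu$ is a partition of $n$ and $\otimes$ places braids side by side. A trace on $\Hk_n$ is determined by its values on the $C_\nu$. The character $\chi_\lambda(C_k^\pm)$ vanishes unless $\lambda$ is a hook, and
\begin{equation}
\label{eq:Hooks}
  \chi_{(k-l,1^l)}(C_k^\pm)=(-1)^l q^{\pm(k-1-2l)}\,.
\end{equation}

Let $v_1,\ldots,v_N$ be the standard basis of $\mathbb{C}^N$. We let $T_i^{-1}$ act on the factors $i,i+1$ of $(\mathbb{C}^N)^{\otimes n}$ by the matrix $R=T^{-1}$,
\begin{equation}
\label{eq:R}
  R(v_i\otimes v_j)=v_j\otimes v_i+\rho_{ij}\,v_i\otimes v_j\,,\qquad
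  \rho_{ij}=\begin{cases} q^{-1}-q & i<j\,,\\ q^{-1}-1 & i=j\,,\\ 0 & i>j\,.\end{cases}
\end{equation}
This representation is faithful for $N\geq n$. The quantum trace is $\tr Y:=\sum_i Q^{N-i}Y_{ii}$. On a tensor power $\tr$ is taken over all factors and $\tr_k$ over the $k$-th factor only. We write $\tr^{(N)}$ when the size matters. From Eq.~\eqref{eq:R} we get
\begin{equation}
\label{eq:PartialTrace}
  \tr 1=\frac{1-Q^N}{1-Q}\,,\qquad \tr_2R=q^{-1}\,,\qquad \tr_2T=q^{-1}Q^N\,.
\end{equation}

\subsection{Reflection equation algebra}

\begin{Definition}
The algebra $\Oq_N$ of quantum Hermitian matrices is the complex $*$-algebra generated by the entries of an $N\times N$ matrix $Z$, subject to $Z_{ij}^*=Z_{ji}$ and the reflection equation
\begin{equation}
\label{eq:RE}
  RZ_1RZ_1=Z_1RZ_1R\,,\qquad Z_1=Z\otimes 1\,.
\end{equation}
\end{Definition}

For any matrix $Z$ the braided tensor powers are defined by
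\begin{equation}
  Z^{(n)}:=Z_{\bar 1}\cdots Z_{\bar n}\,,\qquad
  Z_{\bar 1}:=Z_1\,,\qquad Z_{\overline{k+1}}:=T_k^{-1}Z_{\bar k}T_k\,.
\end{equation}
Eq.~\eqref{eq:RE} says that $Z^{(2)}$ commutes with $T$, and it implies that $Z^{(n)}$ commutes with $\Hk_n$ \cite{IOP}. Since $Z_{\bar n}=C_n^-Z_1(C_n^-)^{-1}$, we have the recursion
\begin{equation}
\label{eq:Recursion}
  Z^{(n)}C_n^-=Z^{(n-1)}C_n^-Z_1\,.
\end{equation}
It has two elementary consequences.

\begin{Proposition}
\label{th:Corner}
(a) The entries of $Z^{(n)}$ span the homogeneous part of degree $n$ of $\Oq_N$.

(b) Let $Z$ be an $M\times M$ solution of Eq.~\eqref{eq:RE} over any algebra and $Z'$ its upper left $N\times N$ corner. Then $Z'^{(n)}$ is the block of $Z^{(n)}$ in which all indices are at most $N$, and $Z'$ solves Eq.~\eqref{eq:RE}.
\end{Proposition}

\begin{proof}
With multi-indices $I,J,L$ of length $n-1$, Eq.~\eqref{eq:Recursion} reads
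\begin{equation}
\label{eq:Components}
  (Z^{(n)}C_n^-)^{Ik}{}_{mL}
  =\sum_{J,l}(Z^{(n-1)})^I{}_J\,(C_n^-)^{Jk}{}_{lL}\,Z_{lm}\,.
\end{equation}
When $C_n^-$ acts on $v_l\otimes v_L$, the index that is carried to the right can only be kept or exchanged for a larger one, by Eq.~\eqref{eq:R}. Hence $(C_n^-)^{Jk}{}_{lL}$ vanishes unless $l\leq k$ and $(J,k)$ is a rearrangement of $(l,L)$. For $l=k$ it vanishes unless $J=L$, and then it is a power of $q$. By induction on $k$, all products $(Z^{(n-1)})^I{}_LZ_{km}$ are therefore linear combinations of entries of $Z^{(n)}$. Induction on $n$ gives (a).

If $I,k,m,L$ have entries at most $N$, then so do all $J,l$ which contribute to Eq.~\eqref{eq:Components}. The Hecke algebra only rearranges indices, so it is block diagonal. Induction on $n$ gives the first statement of (b), and the case $n=2$ gives the second.
\end{proof}

\subsection{Quantum eigenvalues}

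For a solution $Z$ of Eq.~\eqref{eq:RE} and $\beta\in\Hk_n$ put
\begin{equation}
  \ch(\beta):=\tr(\beta Z^{(n)})\,.
\end{equation}
We use the following theorem of Gurevich, Isaev, Ogievetsky, Pyatov and Saponov \cite{GPS97,IOP,GPS06}. In the notation of these papers the Hecke symmetry is $R$, the deformation parameter is $q^{-1}$, and the trace is $q\tr$.

\begin{Proposition}
\label{th:Spectral}
The map $\ch$ is a trace on $\Hk_n$, its values commute with the entries of $Z$, and $\ch(\beta\otimes\beta')=\ch(\beta)\ch(\beta')$. The elements $\ch(\varepsilon_\lambda)$ multiply like the Schur polynomials in $N$ variables. With $e_k:=\ch(\varepsilon_{(1^k)})$ we have
\begin{equation}
\label{eq:CH}
  Z^N-e_1Z^{N-1}+\cdots+(-1)^Ne_N=0\,.
\end{equation}
\end{Proposition}

We write $\xi_1,\ldots,\xi_N$ for the formal roots of the polynomial in Eq.~\eqref{eq:CH}. Only symmetric polynomials in them will occur, and these belong to the algebra. For $N=2$ the algebra $\Oq_N$ is quantum Minkowski space, where the change to these variables was used in \cite{BB} to reduce the noncommutative calculus to Jackson calculus. Expanding the trace $\ch$ in characters gives
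\begin{equation}
\label{eq:Frobenius}
  \ch(\beta)=\sum_\lambda\chi_\lambda(\beta)\,s_\lambda(\xi)\,.
\end{equation}

The powers of $Z$ are expressed in the roots as follows. Recall from \cite{Mac} that
\begin{equation}
\label{eq:HookSum}
  1+(1-t)\sum_{k\geq1}u^k\sum_{l=0}^{k-1}(-t)^ls_{(k-l,1^l)}(\xi)
  =\prod_i\frac{1-tu\xi_i}{1-u\xi_i}\,.
\end{equation}
Together with Eqs.~\eqref{eq:Hooks} and \eqref{eq:Frobenius} this yields
\begin{equation}
\label{eq:Alpha}
  1\pm z\sum_{k\geq1}\ch(C_k^\pm)\,u^k=\alpha(u)^{\pm1}\,,\qquad
  \alpha(u):=\prod_i\frac{1-q^{-1}u\xi_i}{1-qu\xi_i}\,.
\end{equation}
From Eqs.~\eqref{eq:Recursion} and \eqref{eq:PartialTrace} we get by induction $\tr_2\cdots\tr_k(Z^{(k)}C_k^-)=q^{1-k}Z^k$, so $\ch(C_k^-)=q^{1-k}\tr Z^k$. Hence
\begin{equation}
\label{eq:G}
  G(u):=1+(1-Q)\sum_{k\geq1}u^k\tr Z^k=\prod_i\frac{1-Qu\xi_i}{1-u\xi_i}\,.
\end{equation}
This equation determines the $e_k$ recursively as real polynomials in the traces $\tr Z^k$. In particular, they are self-adjoint in $\Oq_N$. For $Z=1$ we have $G=(1-Q^Nu)/(1-u)$, so the roots are $1,Q,\ldots,Q^{N-1}$ and
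\begin{equation}
\label{eq:Dimension}
  \tr^{(N)}\varepsilon_\lambda=s_\lambda(1,\ldots,Q^{N-1})
  =s_\lambda(1,Q,Q^2,\ldots)\prod_{(i,j)\in\lambda}(1-Q^{N+j-i})\,,
\end{equation}
where the last step is the hook-content formula \cite{Mac}.

\subsection{Quantum unitary group}

Let $U$ be the fundamental unitary matrix of the compact quantum group $U_q(M)$, indexed so that $TU_1U_2=U_1U_2T$, and let $\eta$ be its Haar state \cite{KS}. Put $U^{[n]}:=U_1\cdots U_n$. By Schur--Weyl duality \cite{Jimbo}, the numerical matrices which commute with $U^{[n]}$ are exactly those in the image of $\Hk_n$.

If the entries of $Z$ commute with those of $U$, then conjugating each $Z_{\bar k}$ gives
\begin{equation}
\label{eq:Rotate}
  (UZU^*)^{(n)}=U^{[n]}Z^{(n)}U^{[n]*}\,.
\end{equation}
So $UZU^*$ solves the reflection equation whenever $Z$ does. We call a functional $\E$ on $\Oq_N$ invariant if $\E[Z^{(n)}]$ commutes with $U^{[n]}$ for all $n$, where $M=N$.

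The quantum trace is invariant as well: $\tr(UYU^*)=\tr Y$ for every numerical matrix $Y$. Indeed, applying $\tr_2$ to $U_2RU_2^*=U_1^*RU_1$ proves this for the blocks of $R$ in the second factor, and these span all matrices. Taking the traces from the last factor to the first, we get the same statement for $U^{[n]}$.

\section{The Gaussian state}
\label{sec:Gauss}

\subsection{Wick elements}

We allow for a mean $\mu$ and a variance parameter $\sigma$. They are related to the endpoints of the lattice by
\begin{equation}
\label{eq:Parameters}
  \mu=a+b\,,\qquad q\sigma=-ab\,(1-Q)\,.
\end{equation}
Every pair with $\mu\in\mathbb{R}$ and $\sigma>0$ arises from a unique pair $b<0<a$.

\begin{Definition}
The Wick element of $\Hk_n$ is
\begin{equation}
  W_n:=\sum_{\pi\in S_n,\ \pi^2=1}\mu^{\mathrm{fix}(\pi)}\sigma^{\mathrm{pr}(\pi)}\,T_\pi\,,
\end{equation}
where $\mathrm{fix}(\pi)$ and $\mathrm{pr}(\pi)$ count the fixed points and the pairs of $\pi$.
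\end{Definition}

Since $Z^{(n)}$ commutes with $\Hk_n$, its expectation must do the same. Sums of the $T_w$ over a conjugacy class are in general not central, but for involutions they are \cite{BG}. We recall the reason. Let $s$ be a simple transposition. If $s\pi=\pi s$, then $T_s$ commutes with $T_\pi$. Otherwise the lengths of $\pi$ and $s\pi s$ differ by two. The corresponding terms then combine to $T_\pi+T_sT_\pi T_s$, with $\pi$ the shorter one, and this commutes with $T_s$ by the quadratic relation.

Thus $\beta\mapsto\tau(\beta W_n)$ is a trace. The element $C_\nu$ is a basis element $T_w$ with $w$ of cycle type $\nu$, so Eq.~\eqref{eq:Tau} gives
\begin{equation}
\label{eq:WickCumulants}
  \tau(C_\nu W_n)=\prod_i\kappa_{\nu_i}\,,\qquad
  \kappa_1=\mu\,,\quad\kappa_2=\sigma\,,\quad\kappa_k=0\ \text{ for }k\geq3\,.
\end{equation}
As $\tau$ is nondegenerate, these values characterize $W_n$ among central elements. This is the usual description of the center by Geck--Rouquier class elements, see \cite{WW}.

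\subsection{Corners of rotated matrices}

Classical Gaussian matrices are limits of corners of large Haar rotated matrices. We will use the same idea to construct states. In the quantum case no rescaling is needed.

Let $K$ be a numerical Hermitian $M\times M$ solution of Eq.~\eqref{eq:RE}, with $M\geq N$ and spectrum in an interval $[b,a]$. By Eq.~\eqref{eq:Rotate} and Proposition~\ref{th:Corner}, sending $Z$ to the upper left corner of $UKU^*$ defines a $*$-homomorphism on $\Oq_N$. Composing it with the Haar state gives a state $\E_K$. Since $UKU^*$ and its corner lie between $b$ and $a$, we have
\begin{equation}
\label{eq:Bounds}
  b\sum_i\E_K[f_i^*f_i]\leq\sum_{i,j}\E_K[f_i^*Z_{ij}f_j]\leq a\sum_i\E_K[f_i^*f_i]
\end{equation}
for all $f_1,\ldots,f_N\in\Oq_N$.

To compute the moments, let $M\geq n$ and consider
\begin{equation}
  c_K:=\eta\bigl(U^{[n]}K^{(n)}U^{[n]*}\bigr)\,.
\end{equation}
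By the invariance of $\eta$ it commutes with $U^{[n]}$, so it is an element of $\Hk_n$. It is central, because $K^{(n)}$ and $U^{[n]}$ commute with $\Hk_n$. By Proposition~\ref{th:Corner}(b), $\E_K[Z^{(n)}]$ is this same element acting on $(\mathbb{C}^N)^{\otimes n}$. The invariance of the quantum trace and Eq.~\eqref{eq:Frobenius} give
\begin{equation}
\label{eq:cK}
  \tr^{(M)}(\beta c_K)=\tr^{(M)}(\beta K^{(n)})=\sum_\lambda\chi_\lambda(\beta)\,s_\lambda(\xi^K)\,,
\end{equation}
where $\xi^K$ are the quantum eigenvalues of $K$. Putting $\beta=\varepsilon_\lambda$, we see that $c_K$ acts in the representation $\lambda$ by the scalar $s_\lambda(\xi^K)/s_\lambda(1,\ldots,Q^{M-1})$. We can now let $M$ tend to infinity.

\begin{Proposition}
\label{th:Limit}
Let $K$ run through a sequence of numerical Hermitian solutions of Eq.~\eqref{eq:RE} with sizes $M\to\infty$ and spectra in $[b,a]$. Assume that there is an absolutely summable sequence $\zeta$ such that $s_\lambda(\xi^K)\to s_\lambda(\zeta)$ for all $\lambda$. Then the $\E_K$ converge to a state $\E$ on $\Oq_N$ which satisfies Eq.~\eqref{eq:Bounds}. Its moments are $\E[Z^{(n)}]=c_n$, where $c_n$ is the central element of $\Hk_n$ with
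\begin{equation}
\label{eq:LimitMoments}
  \tau(\beta c_n)=(1-Q)^n\sum_\lambda\chi_\lambda(\beta)\,s_\lambda(\zeta)
  \qquad\text{for all }\beta\in\Hk_n\,.
\end{equation}
Moreover,
\begin{equation}
\label{eq:LimitSchur}
  \E[s_\lambda(\xi)]=s_\lambda(\zeta)\prod_{(i,j)\in\lambda}(1-Q^{N+j-i})\,.
\end{equation}
\end{Proposition}

\begin{proof}
The $c_K$ converge to the central element $c_n$ with eigenvalues $s_\lambda(\zeta)/s_\lambda(1,Q,Q^2,\ldots)$. By Proposition~\ref{th:Corner}(a) the $\E_K$ then converge on all of $\Oq_N$. Positivity and the inequalities~\eqref{eq:Bounds} pass to the limit. Eq.~\eqref{eq:LimitSchur} follows from $\E[s_\lambda(\xi)]=\tr^{(N)}(\varepsilon_\lambda c_n)$ and Eq.~\eqref{eq:Dimension}.

By Eq.~\eqref{eq:PartialTrace},
\begin{equation}
  (1-Q)^k\tr^{(M)}C_k^+=(1-Q^M)\bigl((1-Q)q^{-1}Q^M\bigr)^{k-1}\longrightarrow\delta_{k,1}\,.
\end{equation}
So the traces $(1-Q)^n\tr^{(M)}$ converge to $\tau$ on every $C_\nu$, and hence on all of $\Hk_n$. Eq.~\eqref{eq:LimitMoments} is now the limit of Eq.~\eqref{eq:cK}.
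\end{proof}

\subsection{Positivity of the Wick functional}

For the Gaussian case we take a matrix which satisfies a quadratic equation. Let $M=2m$, let $\Theta$ be the projection onto the last $m$ coordinates, and let $Jv_i=v_{M+1-i}$. Put
\begin{equation}
\label{eq:K}
  K:=\mu\,\Theta+\sqrt{-ab}\;J\,.
\end{equation}
Up to conventions this is the matrix by which quantum Grassmannians are defined in \cite{NDS}. We verify the reflection equation in the Appendix. From $J^2=1$ and $\Theta J+J\Theta=J$ we get
\begin{equation}
\label{eq:Quadratic}
  (K-a)(K-b)=0\,,\qquad (1-Q)\tr K=\mu(1-Q^m)\,.
\end{equation}

The quadratic relation allows us to sum the series~\eqref{eq:G}. When it is multiplied by $1-\mu u+abu^2$, all terms of degree three and higher cancel. The coefficient of $u$ is $-\mu Q^m$, and that of $u^2$ is $ab\,(1-(1-Q)\tr1)=abQ^{2m}$. Therefore
\begin{equation}
  G(u)=\frac{(1-aQ^mu)(1-bQ^mu)}{(1-au)(1-bu)}\,.
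\end{equation}
The quantum eigenvalues of $K$ are thus $aQ^k$ and $bQ^k$ with $0\leq k<m$. Proposition~\ref{th:Limit} applies with
\begin{equation}
\label{eq:Zeta}
  \zeta=(a,\,b,\,aQ,\,bQ,\,aQ^2,\,bQ^2,\ldots)\,.
\end{equation}

It remains to identify $c_n$. By Eq.~\eqref{eq:LimitMoments} and the multiplicativity of $\ch$, we have $\tau(C_\nu c_n)=\prod_i\kappa_{\nu_i}$, where $\kappa_k$ is $(1-Q)^k\ch(C_k^+)$ evaluated at $\zeta$. For the sequence~\eqref{eq:Zeta} the product in Eq.~\eqref{eq:Alpha} telescopes. Replacing $u$ by $qu$ there, we find
\begin{equation}
  1-\sum_{k\geq1}\Bigl(\frac{q}{1-Q}\Bigr)^{k-1}\kappa_k\,u^k
  =\prod_i\frac{1-u\zeta_i}{1-Qu\zeta_i}=(1-au)(1-bu)\,.
\end{equation}
Hence $\kappa_1=\mu$, $\kappa_2=\sigma$, and all higher $\kappa_k$ vanish. These are the values~\eqref{eq:WickCumulants}, so $c_n=W_n$. This proves the first main result.

\begin{Proposition}
\label{th:Wick}
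For every $N\geq1$, $0<q<1$, $\mu\in\mathbb{R}$ and $\sigma>0$ there is a unique linear functional $\E$ on $\Oq_N$ with
\begin{equation}
\label{eq:Wick}
  \E[Z^{(n)}]=W_n\qquad\text{for all }n\geq0\,.
\end{equation}
It is an invariant state. In its GNS representation $Z$ is a bounded self-adjoint matrix of operators with $b\leq Z\leq a$.
\end{Proposition}

Here uniqueness follows from Proposition~\ref{th:Corner}(a), invariance from $W_n\in\Hk_n$, and boundedness from Eq.~\eqref{eq:Bounds}. As an illustration, for $\mu=0$ the case $n=2$ reads $\E[Z_1RZ_1]=\sigma$. Solving this triangular system gives the propagator
\begin{equation}
  \E[Z_{ij}Z_{kl}]=q\sigma\,Q^{j-1}\delta_{il}\delta_{jk}\,.
\end{equation}
For $q\to1$ with $\mu=0$ and $\sigma=1$, the matrix $T$ becomes the flip and Eq.~\eqref{eq:Wick} becomes Eq.~\eqref{eq:ClassicalWick}.

\subsection{Distribution of the eigenvalues}

We now compare Eq.~\eqref{eq:LimitSchur} with the averages of Schur polynomials in the ensemble~\eqref{eq:Ensemble}. The latter are known \cite{BF,MPS18,ByF}. Since normalizations vary, we include a short derivation.

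\subsubsection{One eigenvalue}

Let $\int f$ denote the average of $f$ for the weight $|x|w(x)$ on $\Lambda$, and let
\begin{equation}
  Df(x):=\frac{f(x)-f(Qx)}{(1-Q)x}
\end{equation}
be the Jackson derivative. For $F$ continuous at $0$, the sum $(1-Q)\sum_{x\in\Lambda}|x|\,DF(x)$ telescopes to $F(a)-F(b)$. We take $F(x)=f(x)w(x/Q)$ with a polynomial $f$. As $w(x/Q)=(1-x/a)(1-x/b)w(x)$, this function vanishes at $a$ and $b$, and
\begin{equation}
  DF=w\cdot\Bigl(Df-\frac{x-\mu}{q\sigma}\,f\Bigr)\,.
\end{equation}
We obtain the Gaussian rule of partial integration,
\begin{equation}
\label{eq:Parts}
  \int(x-\mu)f=q\sigma\int Df\,.
\end{equation}

Let $h_n$ be the complete symmetric functions of the sequence~\eqref{eq:Zeta}, with $h_n=0$ for $n<0$. Their generating series satisfies $(1-\mu u+abu^2)H(u)=H(Qu)$, which means $(1-Q^{n+1})h_{n+1}=\mu h_n-ab\,h_{n-1}$. Comparison with Eq.~\eqref{eq:Parts} for $f=x^n$ shows that
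\begin{equation}
  \int x^n=(Q;Q)_n\,h_n\,.
\end{equation}

Next we apply Eq.~\eqref{eq:Parts} to a product $f\tilde\phi$, where $\phi$ is a polynomial and $\tilde\phi(x)=\phi(x/Q)$. Since $D(f\tilde\phi)=\phi\,Df+fD\tilde\phi$, we get
\begin{equation}
  \int\phi\,Df=\int\Bigl(\frac{x-\mu}{q\sigma}\,\tilde\phi-D\tilde\phi\Bigr)f\,.
\end{equation}
Starting from $\phi_0=1$, this produces polynomials $\phi_j$ of exact degree $j$ with $\int\phi_jf=\int D^jf$. In particular,
\begin{equation}
\label{eq:OneVariable}
  \int\phi_j\,x^n=(1-Q)^{-j}(Q;Q)_n\,h_{n-j}\,.
\end{equation}

\subsubsection{Several eigenvalues}

Let $\lambda$ have at most $N$ rows. In Eq.~\eqref{eq:Ensemble} we combine one Vandermonde factor with $s_\lambda$ to $\det(x_k^{\lambda_i+N-i})$. The other is a constant multiple of $\det(\phi_{N-j}(x_k))$. By Andr\'eief's identity the sum over $\Lambda^N$ is then a determinant of the integrals~\eqref{eq:OneVariable}. Dividing by the case $\lambda=\emptyset$ and using the Jacobi--Trudi formula, we obtain
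\begin{equation}
\label{eq:SchurAverage}
  \langle s_\lambda\rangle
  =\det(h_{\lambda_i-i+j})\prod_{i=1}^N\frac{(Q;Q)_{\lambda_i+N-i}}{(Q;Q)_{N-i}}
  =s_\lambda(\zeta)\prod_{(i,j)\in\lambda}(1-Q^{N+j-i})\,.
\end{equation}
This agrees with Eq.~\eqref{eq:LimitSchur}, which leads to the second main result.

\begin{Proposition}
\label{th:Law}
For every symmetric polynomial $f$ in $N$ variables,
\begin{equation}
\label{eq:Law}
  \E[f(\xi_1,\ldots,\xi_N)]=\langle f(x_1,\ldots,x_N)\rangle\,.
\end{equation}
The joint spectral measure of $e_1,\ldots,e_N$ in the state $\E$ is the law of the elementary symmetric functions of the ensemble~\eqref{eq:Ensemble}. The Wick functional is the only invariant linear functional on $\Oq_N$ which satisfies Eq.~\eqref{eq:Law}.
\end{Proposition}

\begin{proof}
Eq.~\eqref{eq:Law} has been shown for the basis of Schur polynomials. The $e_k$ are commuting bounded self-adjoint operators. The two measures therefore have compact support and equal moments, so they coincide.

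If $\E'$ is invariant, then $\E'[Z^{(n)}]$ commutes with $U^{[n]}$ and with $\Hk_n$. It thus lies in the center of the image of $\Hk_n$. For $\lambda$ with at most $N$ rows it acts on the component $\lambda$ by the scalar $\E'[s_\lambda(\xi)]/s_\lambda(1,\ldots,Q^{N-1})$, and the other components do not occur. Hence Eq.~\eqref{eq:Law} determines $\E'$.
\end{proof}

\subsection{The rectangular model}

The second Gaussian model of \cite{MPS18} deforms the product $YY^*$ of an $N\times N'$ complex Gaussian matrix with its adjoint. It is defined there by its Schur averages, which in the unitary case are, up to rescaling,
\begin{equation}
\label{eq:RectSchur}
  \frac{s_\lambda(1,\ldots,Q^{N-1})\,s_\lambda(1,\ldots,Q^{N'-1})}{s_\lambda(1,Q,Q^2,\ldots)}\,.
\end{equation}
Let $K$ be the projection onto the last $N'$ of $M$ coordinates. It solves the reflection equation by the Appendix, and the corner of $UKU^*$ is $YY^*$ for an $N\times N'$ block $Y$ of $U$. Here $G(u)=(1-Q^{N'}u)/(1-u)$ for all $M$, so Proposition~\ref{th:Limit} applies with $\zeta=(1,\ldots,Q^{N'-1})$. The right hand side of Eq.~\eqref{eq:LimitMoments} is $(1-Q)^n\tr^{(N')}\beta$. Using Eqs.~\eqref{eq:Tau} and \eqref{eq:Dimension} we conclude:

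\begin{Proposition}
\label{th:Rect}
The moments
\begin{equation}
  \E[Z^{(n)}]=(1-Q)^n\sum_{w\in S_n}\tr^{(N')}(T_{w^{-1}})\,T_w
\end{equation}
define an invariant state on $\Oq_N$ with $0\leq Z\leq1$, in which $\E[s_\lambda(\xi)]$ is given by~\eqref{eq:RectSchur}.
\end{Proposition}

For $q\to1$ the trace becomes $N'$ to the number of cycles of $w$, as in Wick's theorem for Wishart matrices.

\section{Correlators of the $q$-deformed ensemble}
\label{sec:Corr}

We return to the commuting variables $x_i$ of the ensemble~\eqref{eq:Ensemble}. From now on $a=-b=1$, so $\mu=0$ and $\sigma=-z$, and $\pi$ runs over pairings. We use the power sums
\begin{equation}
  p_k:=\sum_{i=1}^N(qx_i)^k\,.
\end{equation}
Correlators of odd total degree vanish, so the total degree $n$ will be even.

\subsection{Sum over ribbon graphs}

Let $P(L)$ be the framed HOMFLY polynomial of an oriented link diagram. It is invariant under regular isotopy and multiplicative on split unions. It satisfies $P(L_+)-P(L_-)=zP(L_0)$, a positive curl contributes a factor $A$, and a circle has the value $(A-A^{-1})/z$. For a link with $f$ components \cite{LM},
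\begin{equation}
\label{eq:LowestOrder}
  P(L)\in z^{-f}\,\mathbb{Z}[z^2,A^{\pm1}]\,.
\end{equation}
At $A=q^N$ the closure $\hat\beta$ of a braid on $n$ strands has $P(\hat\beta)=q^{n(1-N)}\tr\beta$ \cite{Turaev}. The Wick theorem therefore gives
\begin{equation}
\label{eq:BraidWick}
  q^n\,\E[\ch(\beta)]=(-z)^{n/2}A^n\sum_\pi P\bigl(\widehat{\beta T_\pi}\bigr)\,.
\end{equation}

To use this for power sums we need a formula of Aiston, see \cite{Morton}. For $0\leq j<k$ put
\begin{equation}
  B_{k,j}:=T_{k-1}^{-1}\cdots T_{j+1}^{-1}\,T_j\cdots T_1\,.
\end{equation}
Then $B_{k,0}=C_k^-$ and $B_{k,j}-B_{k,j-1}=z\,C_j^+\otimes C_{k-j}^-$. By Eq.~\eqref{eq:Alpha},
\begin{equation}
  \sum_{k\geq1}u^k\sum_{j=0}^{k-1}\ch(B_{k,j})
  =\alpha(u)\sum_{m\geq1}m\ch(C_m^-)\,u^m
  =\frac{u\,\alpha'(u)}{z\,\alpha(u)}\,.
\end{equation}
Expanding the logarithmic derivative gives
\begin{equation}
\label{eq:Aiston}
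  \sum_{j=0}^{k-1}\ch(B_{k,j})=[k]\sum_i\xi_i^k\,.
\end{equation}

Now fix $k_1,\ldots,k_r\geq1$ with sum $n$. For a pairing $\pi$ and $\mathbf{j}=(j_1,\ldots,j_r)$ with $0\leq j_i<k_i$, let $L_{\pi,\mathbf{j}}$ be the closure of the braid
\begin{equation}
  (B_{k_1,j_1}\otimes\cdots\otimes B_{k_r,j_r})\,T_\pi\,.
\end{equation}
The first factor induces a permutation $\gamma$ with cycles of lengths $k_1,\ldots,k_r$, independent of $\mathbf{j}$. The pair $(\gamma,\pi)$ is a ribbon graph with $r$ vertices and $n/2$ edges. Its faces are the cycles of $\gamma\pi$, which are the components of $L_{\pi,\mathbf{j}}$. Eqs.~\eqref{eq:Law}, \eqref{eq:BraidWick} and \eqref{eq:Aiston} combine to the Feynman rules of the model.

\begin{Proposition}
\label{th:Links}
With $A=q^N$,
\begin{equation}
\label{eq:Links}
  [k_1]\cdots[k_r]\,\langle p_{k_1}\cdots p_{k_r}\rangle
  =(-z)^{n/2}A^n\sum_\pi\sum_{\mathbf{j}}P(L_{\pi,\mathbf{j}})\,.
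\end{equation}
\end{Proposition}

The sum runs over the same ribbon graphs as in the classical model. The weight $N^f$ of a graph with $f$ faces is replaced by an invariant which detects how the faces are knotted and linked.

\subsection{Genus expansion}

Classically, only connected graphs contribute to connected correlators. Here the faces of different connected components can be linked, so disconnected graphs contribute too. We will show that they do so at the order given by their genus.

Let a link diagram $L$ with $f$ components be divided into $m$ nonempty sublinks $L^1,\ldots,L^m$. For $S\subset\{1,\ldots,m\}$ let $L^S$ be the union of the $L^i$ with $i\in S$. Define
\begin{equation}
\label{eq:LinkCumulant}
  P_c(L):=\sum_{\mathcal{S}}(-1)^{|\mathcal{S}|-1}(|\mathcal{S}|-1)!\prod_{S\in\mathcal{S}}P(L^S)\,,
\end{equation}
where $\mathcal{S}$ runs over the set partitions of $\{1,\ldots,m\}$. We claim that
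\begin{equation}
\label{eq:CumulantOrder}
  P_c(L)\in z^{2m-2-f}\,\mathbb{Z}[z^2,A^{\pm1}]\,.
\end{equation}
Estimates of this kind are familiar from \cite{LM,LMV}. For $m=1$ it is Eq.~\eqref{eq:LowestOrder}. For $m\geq2$, consider a crossing between $L^1$ and another sublink $L^i$. The partitions which separate $1$ from $i$ do not see it. The others give $P_c(L_+)-P_c(L_-)=zP_c(L_0)$, where $L_0$ has $f-1$ components and $m-1$ sublinks, $L^1$ and $L^i$ being merged. By induction on $m$, this difference lies in the right hand side of~\eqref{eq:CumulantOrder}. By such crossing changes we can split $L^1$ from the rest. Then $P_c$ vanishes, because each partition of $\{2,\ldots,m\}$ into $l$ blocks occurs in Eq.~\eqref{eq:LinkCumulant} with total coefficient $l(-1)^{l-1}(l-1)!+(-1)^l\,l!=0$. This proves the claim.

The connected correlator $\langle p_{k_1},\ldots,p_{k_r}\rangle_c$ is defined by the same sum over set partitions, now of the $r$ vertices. We insert Eq.~\eqref{eq:Links} for each block. A choice of pairings for all blocks is a pairing $\pi$ for which every block is a union of connected components of the ribbon graph. Deleting strands from $T_\pi$ leaves a positive braid in which two strands cross at most once. So the link that belongs to a block is the corresponding sublink of $L_{\pi,\mathbf{j}}$. It follows that
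\begin{equation}
\label{eq:Connected}
  [k_1]\cdots[k_r]\,\langle p_{k_1},\ldots,p_{k_r}\rangle_c
  =(-z)^{n/2}A^n\sum_\pi\sum_{\mathbf{j}}P_c(L_{\pi,\mathbf{j}})\,,
\end{equation}
where $L_{\pi,\mathbf{j}}$ is divided according to the connected components of the graph.

Let the graph have $m$ components, whose genera add up to $g_\pi$. Euler's formula reads $r-n/2+f=2m-2g_\pi$. By Eq.~\eqref{eq:CumulantOrder} its contribution to Eq.~\eqref{eq:Connected} lies in $z^{2g_\pi-2+r}\,\mathbb{Z}[z^2,A^{\pm1}]$. Collecting powers of $z$ gives the genus expansion.

\begin{Proposition}
\label{th:Genus}
For all $k_1,\ldots,k_r\geq1$ with even sum $n$ there are Laurent polynomials $F_g\in\mathbb{Z}[A^{\pm1}]$, independent of $q$ and $N$ and almost all zero, such that
\begin{equation}
\label{eq:Genus}
  [k_1]\cdots[k_r]\,\langle p_{k_1},\ldots,p_{k_r}\rangle_c
  =\sum_{g\geq0}z^{2g-2+r}F_g(q^N)\,.
\end{equation}
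Only ribbon graphs with $g_\pi\leq g$ contribute to $F_g$. Let $\Omega_g$ be the number of pairings whose ribbon graph is connected and of genus $g$. If $f_g:=n/2-r+2-2g$ is positive, then
\begin{equation}
\label{eq:Leading}
  F_g(A)=(-1)^{n/2}\,k_1\cdots k_r\,\Omega_g\,(A-A^{-1})^{f_g}+O\bigl((A-1)^{f_g+1}\bigr)\,.
\end{equation}
\end{Proposition}

\begin{proof}
Only Eq.~\eqref{eq:Leading} remains to be shown. Near $A=1$ expand $(-1)^{n/2}F_g=\sum_{l\geq0}F_{g,l}(A-A^{-1})^l$. Since $A-A^{-1}=z[N]$, Eqs.~\eqref{eq:Connected} and \eqref{eq:Genus} give
\begin{equation}
  \sum_{g,l}F_{g,l}\,z^{l-f_g}[N]^l=A^n\sum_{\pi,\mathbf{j}}P_c(L_{\pi,\mathbf{j}})\,.
\end{equation}
Let $q\to1$ with $N$ fixed. Then $P(L)\to N^f$, so the right hand side tends to $k_1\cdots k_r\sum_g\Omega_gN^{f_g}$. Let $d$ be the least value of $l-f_g$ with $F_{g,l}\neq0$. The left hand side divided by $z^d$ tends to $\sum_gF_{g,f_g+d}N^{f_g+d}$, which is a nonzero polynomial in $N$. As the limit is finite for every $N$, we must have $d\geq0$. Comparing powers of $N$ now gives $F_{g,f_g}=k_1\cdots k_r\,\Omega_g$.
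\end{proof}

For example, $\langle p_2\rangle$ involves a Hopf link and a trivial link with two components, and we get
\begin{equation}
  [2]\,\langle p_2\rangle=-2A^2(A-A^{-1})^2\,z^{-1}-A^3(A-A^{-1})\,z\,.
\end{equation}

In the scaling limit of \cite{BFO} the parameter $A=q^N$ is fixed. Then $z=2\sinh(N^{-1}\log A)$ is odd in $1/N$ and the $[k]$ are even. So Eq.~\eqref{eq:Genus} shows that every connected correlator is $N^{2-r}$ times a power series in $1/N^2$, which converges for large $N$. All of its coefficients are determined by finitely many integers.

\subsection{Graphs with one vertex}

The Wick theorem can also be read in the other direction, to evaluate a sum over pairings by means of eigenvalues. We do this for the positive braids $C^+_{n}T_\pi$, $n=2m$, summing over $N$ as in \cite{MPS20}. By Eqs.~\eqref{eq:Hooks} and \eqref{eq:LimitSchur},
\begin{equation}
  \sigma^m\sum_\pi\tr^{(N)}(C_n^+T_\pi)
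  =\sum_{l=0}^{n-1}(-1)^lq^{n-1-2l}\,s_{(n-l,1^l)}(\zeta)\,(Q^{N-l};Q)_n\,.
\end{equation}
The $q$-binomial theorem gives $\sum_{N\geq1}y^N(Q^{N-l};Q)_n=y^{l+1}(Q;Q)_n/(y;Q)_{n+1}$. For $a=-b=1$ the product in Eq.~\eqref{eq:HookSum}, evaluated at $\zeta$, is $(t^2u^2;Q^2)_\infty/(u^2;Q^2)_\infty$. A second use of the $q$-binomial theorem yields
\begin{equation}
  \sum_{l=0}^{n-1}(-t)^ls_{(n-l,1^l)}(\zeta)=\frac{(t^2;Q^2)_m}{(1-t)\,(Q^2;Q^2)_m}\,.
\end{equation}
Putting $t=y/Q$ and cancelling common factors, we arrive at a Harer--Zagier formula in the Hecke algebra,
\begin{equation}
  \sum_{N\geq1}y^N\sum_\pi\tr^{(N)}(C_{2m}^+T_\pi)
  =q^{3m-1}\,\frac{(Q;Q^2)_m}{(1-Q)^m}\,
   \frac{y\,(-y/Q;Q)_m}{(yQ^{m-1};Q)_{m+2}}\,.
\end{equation}
For $q\to1$ the right hand side becomes the classical generating function $(2m-1)!!\,y(1+y)^m/(1-y)^{m+2}$ of \cite{HZ}.

\section{Conclusion}
\label{sec:Conclusion}

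The $q$-deformed Gaussian unitary ensemble has the same two descriptions as the classical one. Wick's formula holds once the permutations are replaced by positive braids, and by Proposition~\ref{th:Law} this is the only choice invariant under the quantum unitary group. The entries of the matrix are operators which do not commute, so they have no joint probability distribution. The eigenvalues do, and the results of Sec.~\ref{sec:Corr} are statements about this ordinary point process.

Two questions are left open. First, we have treated the unitary ensemble, which is the case of equal Macdonald parameters. We do not have a Wick theorem for the two-parameter models of \cite{MPS18}. Second, the coefficient $F_g$ receives contributions from graphs of lower genus through the higher terms of their HOMFLY polynomials. Eq.~\eqref{eq:Genus} has the form which is familiar from the counting of open string states \cite{LMV}, but we do not know whether the integer coefficients of $F_g$ count curves of genus $g$ in some geometry.

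\appendix

\section{Numerical solutions of the reflection equation}

A numerical matrix $K$ solves Eq.~\eqref{eq:RE} if $K_1RK_1$ commutes with $R$. We write $(ij)$ for $v_i\otimes v_j$ and put $i'=M+1-i$.

Let $\Theta=\mathrm{diag}(\theta_i)$ be the projection onto any final segment of the coordinates. Since $\rho_{ij}\neq0$ requires $i\leq j$, we have $\theta_i\rho_{ij}=\theta_i\theta_j\rho_{ij}$. Hence $\Theta_1R\Theta_1=\Theta_1\Theta_2R$, which commutes with $R$.

Next, $J_1RJ_1(ij)=(j'i')+\rho_{i'j}(ij)$. The first term commutes with $R$ because $\rho_{j'i'}=\rho_{ij}$, and the second because $\rho_{i'j}=\rho_{j'i}$.

For the matrix~\eqref{eq:K} it remains to consider the mixed term $S=\Theta_1RJ_1+J_1R\Theta_1$, where $M=2m$ and $\theta_i=1$ exactly for $i>m$. With $|i|=\max(i,i')$ and $\alpha_{ij}=\rho_{|i|\,j}$ we have
\begin{equation}
  S(ij)=\theta_j\,(ji')+\theta_i\,(j'i)+\alpha_{ij}\,(i'j)\,,
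\end{equation}
and therefore
\begin{equation}
\label{eq:Commutator}
\begin{split}
  [R,S](ij)={}&\bigl(\alpha_{ij}+\theta_j(\rho_{ji'}-\rho_{ij})\bigr)(ji')
  -\bigl(\alpha_{ji}+\theta_i(\rho_{ij}-\rho_{j'i})\bigr)(j'i)\\
  &+\alpha_{ij}(\rho_{i'j}-\rho_{ij})\,(i'j)\,.
\end{split}
\end{equation}
Put $\omega=q^{-1}-q$ and $\varrho=q^{-1}-1$. If $|i|<|j|$, then
\begin{equation}
  \rho_{ij}=\rho_{i'j}=\rho_{j'i}=\alpha_{ij}=\omega\theta_j\,,\qquad
  \rho_{ji'}=\omega(1-\theta_j)\,,\qquad\alpha_{ji}=0\,.
\end{equation}
If $|i|>|j|$, then
\begin{equation}
  \rho_{ij}=\rho_{ji'}=\omega(1-\theta_i)\,,\qquad
  \rho_{j'i}=\alpha_{ji}=\omega\theta_i\,,\qquad\alpha_{ij}=0\,.
\end{equation}
In both cases all three coefficients in Eq.~\eqref{eq:Commutator} vanish. If $|i|=|j|$ and $j\leq m$, they vanish as well. If $|i|=|j|$ and $j>m$, one coefficient vanishes and the other two multiply the same basis vector. Their sum is $\pm\bigl(\omega(1+\varrho)-\varrho(2+\varrho)\bigr)$, which is zero since both products equal $q^{-2}-1$.

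\end{document}
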